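\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\overline{\mathcal M}}
\newcommand{\oM}{\overline{M}}
\newcommand{\FMg}{\cM_g}
\newcommand{\Mg}{\oM_g}
\newcommand{\FMps}{\cM^{ps}_g}
\newcommand{\Mps}{\oM^{ps}_g}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\wl}{\hat\omega}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\title[The first divisorial contraction]{The first divisorial contraction
of the moduli space of curves: A proof by one slope inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

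\begin{document}

\begin{abstract}
Hassett and Hyeon proved that, for $7/10<\alpha\le 9/11$, the log canonical
model of $(\FMg,\alpha\delta)$ is the moduli space of pseudostable curves,
and that the map to it replaces elliptic tails by cusps. We give a short
proof for all $g\ge 3$. It uses one line bundle, the dualizing sheaf twisted
by the elliptic tails. Its powers define the contraction, and multiplying its
sections yields a slope inequality that gives ampleness on the whole
interval. The projectivity of the moduli space of pseudostable curves is part
of the conclusion.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This note concerns the first step of the log minimal model program for the
moduli space $\Mg$ of stable curves of genus $g\ge3$. Let $\FMg$ be the moduli
stack, $K$ its canonical class, and $\delta=\sum\delta_i$ its boundary. The
problem is to give a modular description of
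\[
\Mg(\alpha):=\Proj\bigoplus_{m}\Gamma\bigl(\FMg,m(K+\alpha\delta)\bigr),
\]
where $\alpha\in[0,1]$ is rational and $m\ge0$ is sufficiently divisible. By
\cite{CH}, this is $\Mg$ for $\alpha>9/11$.

An \emph{elliptic tail} of a curve, possibly with marked points, is a
connected subcurve of arithmetic genus one that carries no marked point and
meets the rest of the curve in exactly one point. Let $R$ be the class of the
curve in $\Mg$ obtained by attaching a varying elliptic tail to a fixed smooth
pointed curve of genus $g-1$. Following Schubert \cite{Sch}, we call a
connected reduced projective curve \emph{pseudostable} if its singularities
are nodes and cusps, its dualizing sheaf is ample, and it has no elliptic
tail. We write $\FMps$ for the stack of such curves of genus $g$, and $\Mps$
for its coarse space. We prove the two main theorems of \cite{HH}.

\begin{thm}[Hassett--Hyeon]\label{T:1}
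Replacing every elliptic tail by a cusp defines a morphism of stacks
\[
\cT:\FMg\to\FMps
\]
that is an isomorphism away from $\delta_1$. The induced map $T:\Mg\to\Mps$ is
the contraction of the extremal ray spanned by $R$, and it is the morphism
$\Mg\to\Mg(9/11)$ defined by the multiples of $K+\frac9{11}\delta$. In
particular, the compactifications $\Mps$ and $\Mg(9/11)$ of $M_g$ agree.
\end{thm}

\begin{thm}[Hassett--Hyeon]\label{T:2}
If $7/10<\alpha\le9/11$, then $\Mg(\alpha)$ is a projective variety
isomorphic to $\Mps$.
\end{thm}

Both rest on the following inequality. Here $\eps$ is the divisor of curves
with an elliptic tail, so $\eps=\delta_1$ on $\FMg$; the classes $\kappa$ and
$\lambda$ are recalled in \S\ref{S:resume}.

\begin{prop}\label{P:nef}
For $(h,n)\ne(1,1),(2,0)$, the class $\kappa-2\lambda-\eps$ is nef on
$\oM_{h,n}$.
\end{prop}

The idea is as follows. On a one-parameter family $f$ with irreducible general
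fiber, let $L$ be the log dualizing sheaf twisted by the elliptic tails. A
product of nonzero sections on the general fiber is nonzero. Since $f_*L^2$ is
nef, this forces
\[
\deg f_*L^2\ge3\deg f_*L
\]
whenever $f_*L$ has rank at least two, that is, for every type but $(1,1)$.
The two sides are $\kappa+\lambda+2\eps$ and $3(\lambda+\eps)$.

We close with a comparison to earlier work. The proof in \cite{HH} starts from
Schubert's construction of $\Mps$ by geometric invariant theory. It builds
$\cT$ from the same $L$, using limit linear series and the blow-up of a
Fitting ideal. It treats $\alpha=9/11$ by the Cornalba--Harris theorem and the
basepoint-freeness theorem, and smaller $\alpha$ by a case of Fulton's
conjecture proved by Gibney, Keel and Morrison \cite[6.1]{GKM}. None of these
is used here. Alper, Fedorchuk, Smyth and van der Wyck \cite[\S5]{AFSW} avoid
invariant theory and carry the program further. They obtain positivity by
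normalizing families along their generic singularities and proving refined
inequalities for the resulting generically smooth families. For the pointed
version of Theorem~\ref{T:1}, see \cite{CTV1}.

The statement of Proposition~\ref{P:nef} is thus known from \cite{GKM,AFSW},
and our tools also have precedents. Harder--Narasimhan filtrations were
brought to slope inequalities by Xiao \cite{Xi}, and were combined with the
multiplication map to $f_*\omega^2$ by Lu and Zuo \cite[\S3.1]{LZ}. The slope
inequalities of \cite{CTV2} give $\kappa\ge\lambda$, which Tasin and Viviani
\cite{TV} apply for $\alpha\ge9/11$. Splitting a family into components goes
back at least to \cite{CH}. In \S\ref{S:free} we control $\pi_*L^m$ through the
fact that $R^1\pi_*L^m$ is a sum of line bundles on Cartier divisors, an idea
used in genus one by Ranganathan, Santos-Parker and Wise \cite[\S3.7]{RSW};
see also \cite{BCM}. Section~\ref{S:proper} is the usual stable reduction of a
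cusp, as in \cite{Sch,FS}, and the use of the Nakai--Moishezon criterion
follows Koll\'ar \cite{Ko}. Our contribution is to run the multiplication
argument with $L$ in place of $\omega$. This produces the term $\eps$ by
itself, and it treats all genera, all markings and all irreducible general
fibers at once. One identity, \eqref{E:identity}, then gives ampleness for
every $\alpha$ in the interval.

The ground field $k$ is algebraically closed of characteristic zero, and
$g\ge3$, both as in \cite{HH}.

\section{R\'esum\'e of the classical theory}\label{S:resume}

Divisor classes have rational coefficients. A separated Deligne--Mumford stack
of finite type has a separated coarse space \cite{KM}, and we identify their
rational Picard groups.

Let $f:X\to B$ be a family of stable $n$-pointed curves of genus $h$, with
divisor of marked points $\Sigma$. Put $\wl=\omega_f(\Sigma)$ and
$\kappa=f_*(c_1(\wl)^2)$. Let $\lambda$ be the Hodge class and $\psi_i$ the
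cotangent classes. We use the standard formulas \cite[Ch.~XIII]{ACG}
\begin{gather}
c_1(f_*\wl)=\lambda,\qquad c_1(f_*\wl^2)=\kappa+\lambda,\label{E:RR}\\
K=13\lambda-2\delta\quad\text{and}\quad\kappa=12\lambda-\delta
\quad\text{on }\FMg,\label{E:K}
\end{gather}
and $\kappa=\lambda=\psi_1$ on $\cM_{1,1}$. The only positivity results about
curves that we assume come from the proofs that $\oM_{h,n}$ is projective.

\begin{thm}\label{T:classical}
\textup{(a)} On $\oM_{h,n}$, the class $\kappa$ is ample and each $\psi_i$ is
nef.

\textup{(b)} If $B$ is a smooth projective curve, the vector bundle
$f_*\wl^2$ is nef.
\end{thm}

For (a) see \cite{Mu,Co} or \cite[Ch.~XIV]{ACG}. Part (b) for $n=0$ is
\cite[Theorem~4.3]{Ko}; see also \cite{CLM}. For $n>0$, attach a fixed smooth
pointed curve $(F,p)$ of genus two at each marking. Since
$H^1(F,\omega_F^2(p))=0$, the bundle of the resulting unpointed family
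surjects onto $f_*\wl^2$.

Assume now that $(h,n)\neq(1,1),(2,0)$. The elliptic tails of a stable curve
of type $(h,n)$ are then irreducible and pairwise disjoint. They sweep out a
Cartier divisor $E$ in the universal curve, and we set
\[
L=\wl(E).
\]
Let $\pi:Z\to U$ be the universal curve over a small \'etale neighborhood of
a curve with $r$ tails. Then $\eps=W_1+\dots+W_r$ with $W_i=\{t_i=0\}$, and
$E$ is a disjoint union of flat families $\cE_i\to W_i$ of irreducible
genus-one curves. Near the $i$th attaching node, $Z$ is given by $xy=t_i$ and
$\cE_i$ by $x=0$. Adjunction gives $L|_{\cE_i}\simeq\omega_{\cE_i/W_i}$, so
after shrinking $U$,
\begin{equation}\label{E:triv}
L|_E\simeq\cO_E,\qquad
\pi_*\cO_E\simeq R^1\pi_*\cO_E\simeq\bigoplus_{i=1}^r\cO_U/(t_i).
\end{equation}

\begin{lemma}\label{L:glue}
Let $\gamma:\prod_v\cM_{h_v,n_v}\to\cM_{h,n}$ be a gluing morphism that never
joins two points of the same factor. Let $I$ be the set of factors of type
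$(1,1)$. For $v\in I$, let $\psi'_v$ be the cotangent class at the point to
which that factor is attached. Then
\[
\gamma^*\kappa=\sum_v\kappa_v,\qquad
\gamma^*\lambda=\sum_v\lambda_v,\qquad
\gamma^*\eps=\sum_{v\notin I}\eps_v-\sum_{v\in I}(\lambda_v+\psi'_v).
\]
\end{lemma}

\begin{proof}
The first two formulas are standard, as is the fact that the boundary branch
belonging to a glued node has normal class $-\psi-\psi'$
\cite[Ch.~XIII, XVII]{ACG}. An elliptic tail of a glued curve is irreducible,
so it lies in one factor. Either it is an elliptic tail of that factor, with
the same smoothing parameter, or it is a whole factor $v\in I$. In the second
case $\psi=\lambda_v$.
\end{proof}

About $\FMps$ we assume only what deformation theory provides
(see \cite[\S2]{FS}). Pseudostability is an open condition, and $\FMps$ is a
smooth algebraic stack of finite type. In it the smooth curves are dense and
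the cuspidal curves form a closed locus of codimension two. The versal
deformation of a cusp is $y^2=x^3+ax+b$.

\section{Constructing the morphism $\cT$}\label{S:T}

\subsection{Cusps and marked points}
Let $Y$ be a connected curve of genus $g$ with nodes and $r$ cusps. Let
$\nu:D\to Y$ be the normalization of the cusps, and let $P=p_1+\dots+p_r$ be
their reduced preimage. Then $D$ has genus $g-r$, and $Y$ is recovered from
$(D,P)$ by replacing each $\cO_{D,p_i}$ with $k+\mathfrak m_{p_i}^2$.

\begin{prop}\label{P:points}
The curve $Y$ is pseudostable if and only if $(D,P)$ is stable and has no
elliptic tail.
\end{prop}

\begin{proof}
We have $\nu^*\omega_Y=\omega_D(2P)$. The elliptic tails of $Y$ are the images
of the elliptic tails of $(D,P)$ and of the genus-zero subcurves with one
marked point and one attaching node. Stability excludes the latter, which
proves ``if''. Conversely, let $Y$ be pseudostable. Then $(D,P)$ has no
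elliptic tail. A component on which $\deg\omega_D(P)\le0<\deg\omega_D(2P)$ is
a $\mathbb P^1$ with one marked point and one node, or with two marked points
and no node. The first would give an elliptic tail of $Y$, and the second
would force $g=2$.
\end{proof}

In particular, pseudostable curves have finite automorphism groups, so $\FMps$
is a Deligne--Mumford stack. A stable curve with elliptic tails
$E_1,\dots,E_r$ has the form $C=D\cup E_1\cup\dots\cup E_r$, where $D$, marked
by the attaching points $P$, is stable and has no elliptic tail. We define
$\cT(C)$ to be the corresponding curve $Y$. Every pseudostable curve arises in
this way.

\subsection{Direct images of the powers of $L$}\label{S:free}
Let $\pi:Z\to U$ be as in \S\ref{S:resume}, with $(h,n)=(g,0)$ and $Z_u=C$. The
line bundle $L$ is trivial on each $E_i$, and $L|_D=\omega_D(2P)$ is ample. Put
$V_m=\pi_*L^m\otimes k(u)$.

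\begin{prop}\label{P:free}
For $m\ge2$, the sheaf $\pi_*L^m$ is locally free, and restriction embeds
$V_m$ in $H^0(D,L^m)$. The image contains $H^0(D,L^m(-2P))$ and surjects onto
$L^m|_P$.
\end{prop}

\begin{proof}
We have $L^m(-E)=\omega_\pi\otimes L^{m-1}$, so
$H^1(C,L^m(-E))=H^0(C,L^{1-m})^\vee=0$. Near $u$, therefore, $R^1\pi_*L^m(-E)$
vanishes and $\pi_*L^m(-E)$ commutes with base change. The sequence
\[
0\to L^m(-E)\to L^m\to L^m|_E\to0
\]
and \eqref{E:triv} show that $\pi_*L^m\to\pi_*(L^m|_E)$ is onto, hence so is
$V_m\to L^m|_P$. They also show that
\[
R^1\pi_*L^m\simeq\bigoplus_i\cO_U/(t_i).
\]

Locally there is a complex of vector bundles $\varphi:F^0\to F^1$ that computes
the cohomology of $L^m$ after any base change. We have just seen that its
cokernel has projective dimension at most one. So the image of $\varphi$ is
locally free, and $\pi_*L^m=\ker\varphi$ is locally a direct summand of $F^0$.
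Thus $\pi_*L^m$ is locally free and $V_m$ injects into $H^0(C,L^m)$. The latter
injects into $H^0(D,L^m)$ because $L$ is trivial on the tails.

Finally, a section of $L^m|_D(-2P)$ is a section of $L^m(-E)|_D$ that vanishes
on $P$. It extends by zero to $C$, and then lifts to
$\pi_*L^m(-E)\subset\pi_*L^m$.
\end{proof}

\subsection{The contracted family}
By Proposition~\ref{P:free}, $V_m$ has no base point on $C$ for $m\gg0$. So $L$
is relatively semiample, the algebra $\bigoplus_m\pi_*L^m$ is finitely
generated, and we have a morphism
\[
\xi:Z\to\cT(Z):=\Proj_U\bigoplus_{m\ge0}\pi_*L^m .
\]

\begin{prop}\label{P:fiber}
The family $\cT(Z)\to U$ is flat, and its fiber over $u$ is $\cT(C)$. On this
fiber, $\xi$ collapses the tails and restricts to $\nu$ on $D$.
\end{prop}

\begin{proof}
Flatness follows from local freeness in degrees $m\ge2$. The fiber is
$Y=\Proj\bigoplus V_m$, and $\xi$ is constant on each tail. For $m$ large and
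divisible, $Y$ is covered by the affine charts $\{s\neq0\}$, where $s\in V_m$
vanishes at no point of $P$. By Proposition~\ref{P:free}, the ring of such a
chart is a subring of $\cO(D_s)$ that contains the ideal of $2P$ and surjects
onto $\cO_P$. Hence $D\to Y$ is finite, and $\cO_Y$ is the preimage in $\cO_D$
of a subalgebra
\[
A\subset\cO_{2P}\simeq\bigl(k[x]/(x^2)\bigr)^r
\]
that surjects onto $\cO_P=k^r$. The general fiber of $\cT(Z)$ is a smooth
curve of genus $g$, so flatness gives
\[
\dim A=\chi(\cO_Y)-\chi(\cO_D(-2P))=(1-g)-(1-g-r)=r.
\]
Therefore $A\simeq k^r$ is spanned by idempotents, and so it consists of the
constants in each factor. This says that $Y=\cT(C)$.
\end{proof}

Since $L$ is defined on the universal curve over $\FMg$, the relative $\Proj$
is a family of pseudostable curves over $\FMg$. It defines a surjective morphism
$\cT:\FMg\to\FMps$. Over the complement of $\delta_1$ we have $L=\omega_\pi$,
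so $\xi$ is an isomorphism there. Thus $\cT$ identifies
$\FMg\setminus\delta_1$ with the open substack of $\FMps$ of curves without
cusps. This proves the first sentence of Theorem~\ref{T:1}.

\subsection{Properness}\label{S:proper}

\begin{prop}\label{P:proper}
The stack $\FMps$ is separated, and $\Mps$ is a normal proper algebraic space.
\end{prop}

\begin{proof}
Let $Y\to\Spec k[[t]]$ be a pseudostable family with smooth generic fiber. We
claim that, after a finite base change, $Y=\cT(X)$ for the stable model $X$ of
that fiber.

At a cusp, write $Y$ as $y^2=x^3+ax+b$, where $a,b\in tk[[t]]$ are not both
zero. After base change, $a=s^4a'$ and $b=s^6b'$, where $s$ is a positive power
of $t$ and $(a'(0),b'(0))\neq(0,0)$. Blow up $(x,y,s)$ with weights $(2,3,1)$.
In the chart $x=s^2x_1$, $y=s^3y_1$ the family becomes
\[
y_1^2=x_1^3+a'x_1+b'.
\]
At the one remaining point of the exceptional curve it is formally
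$z_1z_2=s$, with $z_1=y/x$ and $z_2=sx/y$. So in the special fiber the cusp is
normalized, and a smooth or nodal elliptic tail is attached there. Doing this
at each cusp gives a family $X$, which is stable by
Proposition~\ref{P:points}. The surfaces $Y$ and $\cT(X)$ are normal, have
relatively ample dualizing sheaves, and are isomorphic outside finite sets.
They are therefore $\Proj$ of the same canonical ring, which proves the claim.

Stable models are unique and smooth curves are dense in $\FMps$, so the
valuative criterion shows that $\FMps$ is separated. Its coarse space is normal
because the stack is smooth, and proper because $\Mg$ surjects onto it.
\end{proof}

\section{Proving the slope inequality}\label{S:slope}

Let $B$ be a smooth projective curve. For a vector bundle $\cV$ on $B$, let
$\mu_1(\cV)\ge\mu_2(\cV)\ge\cdots$ be the slopes of its Harder--Narasimhan
quotients, each repeated according to its rank. Their sum is $\deg\cV$. They
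are all nonnegative if and only if $\cV$ is nef, and a tensor product of
semistable bundles is semistable \cite[\S6.4]{La}.

\begin{lemma}\label{L:three}
Let $\cV\otimes\cV\to\cW$ be a map of vector bundles on $B$, where $\cW$ is nef
and $\cV$ has rank at least two. Suppose that, in a general fiber, the product
of two nonzero vectors is nonzero. Then $\deg\cW\ge3\deg\cV$.
\end{lemma}

\begin{proof}
Write $\mu_i=\mu_i(\cV)$, and let $\cV_i$ be the first step of the
Harder--Narasimhan filtration of $\cV$ with rank at least $i$. All slopes of
$\cV_i\otimes\cV_j$ are at least $\mu_i+\mu_j$, so its image lies in the step
of the filtration of $\cW$ with slopes at least $\mu_i+\mu_j$. This image has
rank at least $i+j-1$, by Hopf's classical argument: in a general fiber, the
projectivized kernel misses a Segre variety of dimension at least $i+j-2$.
Hence
\[
\mu_{i+j-1}(\cW)\ge\mu_i+\mu_j .
\]
Let $l$ be the larger of $2$ and the number of nonnegative $\mu_i$. Add the
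inequalities for $(i,j)=(1,1),(1,2),(2,2),(2,3),\dots,(l,l)$. The remaining
slopes of $\cW$ are nonnegative, so
\[
\deg\cW\ \ge\ 3\sum_{i=1}^{l}\mu_i+\sum_{i=2}^{l-1}\mu_i .
\]
By the choice of $l$, the first sum is at least $\deg\cV$ and the second is
nonnegative.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:nef}]
Let $f:X\to B$ be a stable family of type $(h,n)$. We use the names of divisor
classes for their degrees on $B$.

Suppose first that the general fiber is irreducible; it may have nodes. Then
$E$ pulls back to a Cartier divisor on $X$. It is a disjoint union of flat
families of irreducible genus-one curves over finite subschemes of $B$ of total
length $\eps$. On $E$ the bundle $L$ is trivial, and $\wl$ has degree one on
each fiber. So the direct images of $L|_E$, $(\wl\otimes L)|_E$ and $L^2|_E$
all have length $\eps$.

Put $\cV=f_*L$ and $\cW=f_*L^2$. The sheaf $R^1f_*\wl$ is $0$ or $\cO_B$, hence
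has no torsion, and so
\[
0\to f_*\wl\to\cV\to f_*(L|_E)\to0
\]
is exact. The inclusions $\wl^2\subset\wl\otimes L\subset L^2$ have quotients
$(\wl\otimes L)|_E$ and $L^2|_E$, so $f_*\wl^2\subset\cW$ has colength at most
$2\eps$. In particular $\cW$ is nef, since by Theorem~\ref{T:classical}(b) it
has a nef subsheaf of full rank. The rank of $\cV$ is $h+\max(n-1,0)$, which
is at least two because $(h,n)\ne(1,1)$. The general fiber of $f$ is integral,
so Lemma~\ref{L:three} applies to the multiplication
$\cV\otimes\cV\to\cW$. With \eqref{E:RR} it gives
\[
\kappa+\lambda+2\eps\ \ge\ \deg\cW\ \ge\ 3\deg\cV\ =\ 3(\lambda+\eps),
\]
that is, $\kappa-2\lambda-\eps\ge0$.

In general, split the geometric generic fiber into its irreducible components.
Gluing morphisms are finite, so after a finite base change $X$ is glued, as in
Lemma~\ref{L:glue}, from families with irreducible general fibers. None has
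type $(2,0)$. Since $\kappa_v=\lambda_v$ for $v\in I$, that lemma gives
\[
\kappa-2\lambda-\eps=\sum_{v\notin I}(\kappa_v-2\lambda_v-\eps_v)
+\sum_{v\in I}\psi'_v .
\]
Each term is nonnegative, by the first case and
Theorem~\ref{T:classical}(a).
\end{proof}

\section{$\Mps$ as the log canonical model}\label{S:model}

Put
\[
\tau=\frac{9-11\alpha}{2-\alpha},\qquad
G_\tau=\kappa-(1+\tau)\lambda-\tau\delta_1 .
\]
The range $7/10<\alpha\le9/11$ corresponds to $0\le\tau<1$, and \eqref{E:K}
gives
\begin{equation}\label{E:disc}
K+\alpha\delta=(2-\alpha)G_\tau+(9-11\alpha)\delta_1 .
\end{equation}

\begin{lemma}\label{L:descend}
Every divisor class on $\Mg$ has the form $T^*H+c\delta_1$. Moreover,
$G_\tau=T^*H_\tau$ for a class $H_\tau$ on $\Mps$.
\end{lemma}

\begin{proof}
Restrict the class to $\FMg\setminus\delta_1$ and extend it to a class $H$ on
the smooth stack $\FMps$. The original class differs from $T^*H$ by a multiple
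of the irreducible divisor $\delta_1$. By Lemma~\ref{L:glue},
$\kappa\cdot R=\lambda\cdot R=-\delta_1\cdot R>0$, so $G_\tau\cdot R=0$. As
$T$ contracts $R$, the coefficient $c$ of $G_\tau$ is zero.
\end{proof}

\begin{prop}\label{P:ample}
For $0\le\tau<1$, the class $H_\tau$ is ample. In particular, $\Mps$ is a
projective variety.
\end{prop}

\begin{proof}
By the Nakai--Moishezon criterion for proper algebraic spaces
\cite[Theorem~3.11]{Ko}, it suffices to show that $H_\tau^d\cdot S>0$ for each
integral closed subspace $S\subset\Mps$ of dimension $d>0$.

Suppose that the general member of $S$ has $r$ cusps. Let
$j:\oM_{g-r,r}\to\Mg$ attach a fixed elliptic curve at each marked point. By
Proposition~\ref{P:points}, $T\circ j$ maps the complement of $\eps$ onto the
locus of curves with exactly $r$ cusps, with finite fibers. So there is a
$d$-dimensional subvariety $S'\subset\oM_{g-r,r}$, not contained in $\eps$,
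that maps onto $S$. Since $g\ge3$, the type $(g-r,r)$ is neither $(1,1)$ nor
$(2,0)$. Lemma~\ref{L:glue} gives $j^*\delta_1=\eps-\sum\psi_i$, and therefore
\begin{equation}\label{E:identity}
2j^*G_\tau=(1-\tau)\kappa+(1+\tau)(\kappa-2\lambda-\eps)
+2\tau\sum\psi_i+(1-\tau)\eps .
\end{equation}
The first term is ample, the next two are nef, and the last is effective on
$S'$. Thus $G:=j^*G_\tau|_{S'}$, which is the pull-back of $H_\tau|_S$, equals
$A+F$ with $A$ ample and $F$ effective.

The case $d=1$ now shows that $H_\tau$ is nef. For any $d$, the class $G$ is
then nef, so $G^{i-1}A^{d-i}F\ge0$ for $1\le i\le d$. Hence
\[
G^d\ge G^{d-1}A\ge\dots\ge A^d>0,
\]
and $H_\tau^d\cdot S>0$ by the projection formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}]
Put $H=(2-\alpha)H_\tau$, and let $m$ be sufficiently divisible. The coefficient
of $\delta_1$ in \eqref{E:disc} is nonnegative, so we have inclusions
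\[
\Gamma(\FMps,mH)\subset\Gamma\bigl(\FMg,m(K+\alpha\delta)\bigr)
\subset\Gamma(\FMg\setminus\delta_1,\,m\cT^*H).
\]
The outer spaces agree, because $\cT$ identifies $\FMg\setminus\delta_1$ with
the complement of a locus of codimension two in the smooth stack $\FMps$.
Since $H$ is ample,
\[
\Mg(\alpha)=\Proj\bigoplus_m\Gamma(\Mps,mH)=\Mps.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T:1}]
For $\alpha=9/11$ we have $K+\alpha\delta=\frac{13}{11}T^*H_0$. By the preceding
proof, its multiples define the morphism $T:\Mg\to\Mps=\Mg(9/11)$.

Let $z$ be a class in the closed cone of curves of $\Mg$ with
$T^*H_0\cdot z=0$. For any class $H$ on $\Mps$, both $mH_0+H$ and $mH_0-H$ are
ample for $m\gg0$, so $T^*H\cdot z=0$. By Lemma~\ref{L:descend}, $z$ is then
determined by $\delta_1\cdot z$, so it is a multiple of $R$. Thus the face cut
out by the nef class $T^*H_0$ is the ray spanned by $R$, and $T$ contracts
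exactly the curves in this ray. Finally, $T_*\cO_{\Mg}=\cO_{\Mps}$, because
$T$ is proper and birational and $\Mps$ is normal. So $T$ is the extremal
contraction of $R$.
\end{proof}

\begin{rmk}
Ampleness fails at $\alpha=7/10$, where $\tau=1$. On $\cM_{1,2}$ one has
$\kappa=2\lambda+\eps$. By Lemma~\ref{L:glue}, $G_1$ is therefore trivial on
the surface of elliptic bridges obtained by attaching a fixed smooth
two-pointed curve of genus $g-2$. This surface is not contracted by $T$.
\end{rmk}

\end{document}
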